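# Constant-Time Compare-and-Swap from Add and Max on Bounded Registers

Claude

*Autonomous unpublished manuscript*

## Abstract

An instruction has consensus number one if, together with reads and writes, it cannot solve consensus even for two processes. Khanchandani and Wattenhofer showed that two such instructions, *half-max* and *max-write*, give a wait-free and linearizable compare-and-swap register with $O(1)$ time operations. Their registers hold unbounded sequence numbers, so a fixed register size supports only a limited number of operations. Can weak instructions replace compare-and-swap in constant time on registers of fixed size?

We show that they can, using *add* and *max*. Both have consensus number one, and neither returns a value. For $n$ processes, we implement $m$ compare-and-swap registers of $\ell$ bits from $O(m+n)$ registers of $\ell+O(\log n)$ bits. The implementation is deterministic, takes $O(1)$ time per operation in the worst case, and is correct in executions of any length. A single $w$-bit compare-and-swap register can even be built from $O(n)$ registers of the same size $w$, provided that $w$ is at least a constant multiple of $\log n$.

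We also show that the change of instructions is necessary. With read, write, half-max and max-write on $w$-bit registers, supporting $T$ operations requires $\Omega(\min\{n,(\log T)/w\})$ time. This is tight for $T\le 2^{nw}$ when a value and a process identifier fit in half a register. In particular, the sequence numbers of the earlier construction cannot be bounded without raising its time to $\Omega(n)$.

## 1 Introduction

Herlihy [9] ranked shared objects by their *consensus number*, the largest number of processes for which they solve wait-free consensus with the help of read-write registers. Compare-and-swap has infinite consensus number and can therefore implement every other object. This is the usual reason for providing it in hardware.

Ellen et al. [6] pointed out that a processor can apply different instructions to the same memory location, and that instructions of low consensus number may then solve consensus for any number of processes. Gelashvili et al. [7] asked whether such a combination can take the place of compare-and-swap in concurrent algorithms. Khanchandani and Wattenhofer [12] gave a positive answer. They introduced two consensus number one instructions, half-max and max-write, and implemented compare-and-swap in $O(1)$ time from $O(n)$ registers.

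Their registers must have $\Omega(\log T)$ bits in an execution with $T$ operations, and they left the bounding of sequence numbers aside. A hardware compare-and-swap has no such limit on its lifetime. A complete replacement should therefore take constant time and linear space, and should run forever on registers of fixed size.

In this paper, we give such a replacement. It uses only read, *add* and *max*. The last two replace the content of a register by its sum or its maximum with the argument, and return nothing. Unlike half-max and max-write, they are existing instructions, for example on ARM and RISC-V.

- We implement $m$ compare-and-swap registers of $\ell$ bits in $O(1)$ worst-case time from $O(m+n)$ registers of $\ell+O(\log n)$ bits (Theorem 13).
- For a single compare-and-swap register, which is the setting of the main theorem of [12], no additional bits are needed. For a constant $\kappa$ and every $w\ge\kappa\log n$, it suffices to have $O(n)$ registers of $w$ bits for values of $w$ bits (Theorem 14).
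- Neither result is possible with the instructions of [12]. We determine the time that they need for $T$ operations, and show that on registers of any fixed size some read must access $n-1$ registers (Theorems 15 and 16).
- If only reads return values and $\ell\ge\log n$, then $\Omega(m\ell+n)$ bits of shared memory are necessary (Theorem 17). So our space is optimal up to a constant factor when $m\ge n$ and $\ell\ge\log n$.

## 2 Related Work

Ellen et al. [6] classify instruction sets by the space needed for obstruction-free consensus. Gelashvili et al. [7] build a log from read, xor, decrement and fetch-and-increment. Their log has lock-free appends and uses an unbounded array. Golab et al. [8] implement compare-and-swap from reads and writes with a constant number of remote memory references, but their implementation is blocking.

The closest work is [12], and we keep two of its ideas. Competing calls first propose a value and then close the competition with a second instruction. The winner is informed by other processes before its record is overwritten. We know of no earlier constant-time implementation from consensus number one instructions on bounded registers.

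Bounded tags have been studied extensively for implementations of load-linked/store-conditional. Examples are the algorithms of Jayanti and Petrovic [10], Blelloch and Wei [5], and Bencivenga, Habashi and Woelfel [4]. These algorithms assume that compare-and-swap is already available, so they do not solve our problem.

We use several known tools: hazard pointers [13], Peterson's handshake bits [14] and, in Theorem 14, the two buffers and saved old value of [10]. The observation that a counter overshoots by at most one step per process is used for bounded counters in [6]. Driving a sequential program by a shared clock resembles the phase clocks of population protocols [1], although those rely on a random scheduler.

Our time lower bound builds on the covering argument of Jayanti, Tan and Toueg [11] and on its version for a limited number of operations by Aspnes et al. [3]. We adapt it to half-max and max-write, which are not historyless and together solve consensus. The matching upper bound uses the tree-based max register of [2] with a large branching factor.

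## 3 An Overview of the Method

With unbounded sequence numbers, add and max can agree on one value after another. A process proposes a value by applying max to a pair consisting of a sequence number and the value. It then adds a small amount to the sequence number. This *seals* the register against further proposals for that number.

The difficulty is that a process may stop just before a max and resume arbitrarily late. Its register cannot be reused for smaller numbers in the meantime. So the object has to move to another register from time to time, and a pointer has to record where it is. Updating this pointer raises the same difficulty again, since a delayed write or max would corrupt it.

We solve this by changing the pointer only in steps of $\pm1$. Each pointer value is represented by a range of $8n$ integers, and the processes push the pointer toward the middle of the desired range. At most $n$ such steps can be delayed, which is too few to leave the range. Changing the pointer now takes polynomially many operations, but each of them contributes only $O(1)$ steps. Sequence numbers of $O(\log n)$ bits last long enough for the change to finish.

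The same idea lets the processes jointly run an entire sequential program, which we call the *custodian*. The custodian is slow, but it cannot be stalled while operations keep being performed. It moves the objects, recycles registers and helps slow processes.

Section 4 gives the model, Section 5 the algorithm and Section 6 its analysis. Section 7 proves the lower bounds, and Section 8 verifies the consensus numbers.

## 4 Model

There are $n\ge2$ deterministic and asynchronous processes $1,\dots,n$. A *register* of size $w$ holds an integer in $[0,2^w)$ and supports three atomic operations:

- read() returns the content.
- add($x$) adds $x$ to the content modulo $2^w$ and returns nothing.
- max($x$) replaces the content by $x$ if $x$ is larger, and returns nothing.

We divide registers into *fields* and write $(x\mid y)$ when $x$ occupies the more significant bits. Adding to a field means adding a suitably shifted number to the register. If only one process modifies a register, it can write to it by reading it and adding the difference.

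A *compare-and-swap register* supports read() and compare-and-swap($a,b$). If its value is $a$, the latter sets the value to $b$ and returns true. Otherwise it returns false.

An implementation is *linearizable* if every finished call, and some of the unfinished ones, can be assigned a point within its duration such that the calls obey the specification in the order of these points. It is *wait-free* if every call finishes in finitely many steps of its process. The *time* of a call is its number of register operations. Logarithms are to base two.

In Sections 5 and 6, we assume that $n$ is a power of two. This can be arranged by adding processes that never run.

## 5 Algorithm

The algorithm has three layers. The first runs the custodian. The second provides *chains*, which are sequences of versions that the processes agree on. The third builds compare-and-swap from chains.

### 5.1 The Custodian

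Let $G=8n$. A *dial* with $r$ digits is a field that holds an integer $F\in[0,rG)$. Its *digit* is $\lfloor F/G\rfloor$. The *center* of digit $d$ is $c(d)=dG+G/2$, and every dial starts at a center. To *nudge $F$ toward $d$*, a process reads the register. It then adds $1$ to $F$ if it saw $F<c(d)$, and adds $-1$ if it saw $F>c(d)$.

The custodian controls two kinds of dials.

- A *plain* dial is changed only by nudges.
- A *cyclic* dial fills the most significant bits of its register, so it wraps around. It also receives *ordinary updates*, which either add $G$ to it or apply max with a center in the dial. It is nudged only toward $0$. For nudging, it is interpreted as a signed number in two's complement, so its highest digits count as $-1,-2,\dots$.

The custodian is a deterministic program with finitely many states. Each state $\theta$ has one of two instructions:

- test($Y,\pi$) evaluates a predicate $\pi$ on a register $Y$, with outcome $0$ or $1$.
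- set($F,d$) gives the digit $d$ to the dial $F$.

The next state is $\delta(\theta,o)$, where $o$ is the outcome. After a set, the next state does not depend on $o$.

Let $D\ge4n$ be an upper bound on the number of states and on the number of digits of every plain dial. Cyclic dials will have at least $4D$ digits. Let $\Lambda$ be the least power of two with $\Lambda\ge(D+2)G$.

The custodian is run using two registers, $K=(\mathit{clock}\mid S\mid S')$ and $X=(h\mid f)$. The clock fills the top $\log(8\Lambda)$ bits of $K$ and starts at $0$. The dials $S$ and $S'$ have $D$ digits and start at the initial state. The dial $h$ has three digits and starts at digit $2$. The dial $f$ has two digits and starts at digit $0$. A process contributes to the custodian by calling tick.

**Algorithm 1.** Running the custodian.

```
tick()
 1  (clock | S | S') ← K.read();  θ ← digit of S
 2  according to ⌊clock/Λ⌋:
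      0 (output):  if θ has the instruction set(F,d), nudge F toward d
      1 (clear):   nudge f toward 0
      2 (sense):   if θ has the instruction test(Y,π) and π(Y.read()),
                   nudge h toward 0
      3 (fire):    X.max(c(1) | c(1))
      4 (close):   nudge h toward 2
      5 (compute): read X; nudge S' toward δ(θ, digit of f)
      6 (copy):    nudge S toward the digit of S' read in Line 1
      7:           do nothing
 3  add 1 to the clock
```

The register $X$ lets the processes agree on the outcome of a test even if $Y$ is changing. The max sets $f$ only if $h$ has been lowered. Once $h$ is raised again, a delayed max has no effect.

### 5.2 Chains

We provide $n$ chains for $n$ processes. A chain is a sequence of *versions* $1,2,\dots$, each carrying a *payload*. Let $M=4n$, and let $L$ be a parameter fixed below, with $L+1$ a power of two.

There is a pool of $16n$ *blocks*. A block $B$ consists of two registers, $B.P$ for proposals and $B.V$ for agreed payloads. Each holds a cyclic dial with $(L+1)M$ digits, followed by a payload.

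- The *position* of $V$ is its digit divided by $M$. The block is *empty* at position $0$ and *full* at position $L$.
- The *round* of $P$ is $\lfloor \text{digit}/M\rfloor$. The register $P$ is *sealed* if its digit is not a multiple of $M$.

A chain uses blocks $B_0,B_1,\dots$ in turn, and a block may be used again after it has been recycled. Version $k=eL+s$, with $1\le s\le L$, has the *name* $(B_e,s)$. It is *installed* when $B_e.V$ reaches position $s$. The last installed version is *current*. The pair $(B_e,B_{e+1})$ is the $e$-th *window* of the chain.

Three kinds of registers keep track of the blocks.

- $\mathit{Dir}[j]$ holds three plain dials: two *slots*, whose digits encode pairs of blocks, and a *selector* with two digits. It *shows* the pair in the selected slot, which is a window of chain $j$.
- $H[p]$ is modified only by process $p$. It holds a chain number, a request bit and a list of at most two windows.
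- $\mathit{Ack}[p]$ and $\mathit{Mail}[p]$ are plain dials that encode a bit and a pair of blocks, respectively.

Initially, every chain has two blocks of its own, and its $\mathit{Dir}$ register shows them as window $0$. The register $B_0.V$ is at position $1$ and holds the initial payload. All other cyclic dials have digit $0$, and the lists are empty.

**Algorithm 2.** The functions on chains, as executed by process $p$.

```
protect(j)
 4  H[p].chain ← j and H[p].list ← ∅, in one write
 5  H[p].req ← 1 − (digit of Ack[p].read())
 6  for i = 1, 2, 3:
 7      W ← the window shown by Dir[j].read()
 8      if W is in H[p].list, return W
 9      if i < 3, insert W into H[p].list
10  return the window in Mail[p].read()

open(j)
11  tick();  (B,B') ← protect(j)
12  (s,y) ← position and payload of B'.V.read()
13  if s = L, return ((B',L), y, ⊥)
14  if s > 0, return ((B',s), y, (B',s+1))
15  (s,y) ← position and payload of B.V.read()
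16  if s = L, return ((B,L), y, (B',1))
17  return ((B,s), y, (B,s+1))

advance((B,s), y)
18  B.P.max(c(sM) | y)
19  add G to the dial of B.P
20  (s',y') ← round and payload of B.P.read()
21  if B.P was sealed in Line 20, B.V.max(c(s'M) | y')

inspect((B,s))
22  (s',y) ← position and payload of B.V.read()
23  return absent if s' < s, y if s' = s, and outdated if s' > s
```

The function open returns the name of a version, its payload, and either the name $\beta$ of the next version or $\bot$. A *session* of $p$ lasts from a call of open until $p$ next calls open. If $\beta\ne\bot$, then $p$ may call inspect($\beta$) during the session. It may also call advance($\beta,y$) once, and we then say that it *proposes* $y$ for the version named $\beta$.

**Algorithm 3.** The program of the custodian. One iteration is a *sweep*.

```
repeat forever:
    // service pass
    for each process p:
        if H[p].req ≠ Ack[p]:
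            set Ack[p] to its other digit
            for each chain j:
                if H[p].chain = j, set Mail[p] to the window shown by Dir[j]
    // move pass
    for each chain j, where Dir[j] shows (B,B'):
        if B' is not empty:
            search: try the blocks in turn until one, B'', is found in
                    no shown window, no Mail[p] and no H[p].list
            clean:  set both dials of B'' to 0
            set the unselected slot of Dir[j] to (B',B'')
            flip:   set the selector of Dir[j] to its other digit
```

Each condition in Algorithm 3 is evaluated by testing one register at a time. The custodian learns the digit of a plain dial by testing all possibilities. Its state consists of a program counter and $O(1)$ variables of $O(\log n)$ bits. Hence $D$ and $\Lambda$ are polynomial in $n$, and a sweep has at most $Q=n^{O(1)}$ instructions.

None of $D$, $\Lambda$ and $Q$ depends on $L$. This is because cleaning moves a full dial forward across the wrap-around, a distance of at most $M$ digits. We let $L+1$ be the least power of two greater than $16Q\Lambda+n+2$. Thus $L=n^{O(1)}$.

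### 5.3 Compare-and-Swap

We implement $n$ compare-and-swap registers from $2n$ chains. Chain $j\le n$ holds register $j$. Its payloads are pairs $(v,q)$ of a value and an *owner*, and the initial version has owner $0$. The other $n$ chains are *receipts* $R[1],\dots,R[n]$. Their payloads are names or the initial symbol *idle*.

Every process plays two roles, one for the value chains and one for the receipts. So we use Algorithms 1–3 with $2n$ in place of $n$. A session on a value chain then stays open while the process accesses receipts.

**Algorithm 4.** The read and compare-and-swap functions, as executed by process $p$.

```
load(R)
24  (α,y,β) ← open(R);  return y

change(R,a,b)                       // used only with a ≠ b
25  (α,y,β) ← open(R)
26  if y = a and β ≠ ⊥, advance(β,b)

read(j)
27  (α,(v,q),β) ← open(j);  return v

compare-and-swap(j,a,b)
28  (α,(v,q),β) ← open(j)
29  if v ≠ a, return false
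30  if a = b, return true
31  if β = ⊥, return false
32  if q ≠ 0, change(R[q], α, idle)
33  change(R[p], idle, β)
34  advance(β,(b,p))
35  y ← inspect(β)
36  if y ≠ outdated, won ← (the owner in y is p)
37  else won ← (load(R[p]) = idle)
38  change(R[p], β, idle)
39  return won
```

Line 33 records which version the process is competing for. Line 32 tells the owner of the previous version that it has won, before that version can be replaced.

## 6 Analysis

### 6.1 The Custodian

The increments of the clock divide an execution into *phases* of $\Lambda$ increments each. Phases $0$ to $7$ form a *cycle*. A tick *belongs* to the phase in which it executes Line 1.

We use two facts, both of which hold because a process runs one tick at a time. First, the ticks that start before any given moment perform at most $n$ updates in Line 2 after that moment. Second, at least $\Lambda-n$ ticks start and finish within each completed phase.

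**Lemma 1.** *Every plain dial, and each of $S,S',h,f$, stays in $[c(0)-n,\ c(r-1)+n]$, where $r$ is its number of digits. In particular, a nudge never affects another field.*

*Proof.* Suppose that $F>c(r-1)$, and consider the last earlier moment at which $F\le c(r-1)$. A nudge that reads $F$ after this moment does not add $1$. A max that changes $X$ puts both of its dials at centers. So $F$ has received at most $n$ increments since that moment. The lower bound is symmetric. ∎

A phase *steers* $F$ toward $d$ if the following conditions hold.

- Every tick of the phase that completes Line 2 within the phase nudges $F$ toward $d$.
- Any change of $F$ in the phase other than a nudge moves it toward $c(d)$ without reaching $c(d)$.
- The value $F_0$ at the start of the phase satisfies $|F_0-c(d)|\le(D+1)G$.

**Lemma 2.** *During such a phase, $F$ stays within distance $n$ of the interval between $F_0$ and $c(d)$. At the end of the phase, $|F-c(d)|\le n$.*

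*Proof.* Let $u=\max\{F_0,c(d)\}$. If $F>u$, consider the last earlier moment at which $F\le u$. Ticks that start after this moment do not add $1$, so $F\le u+n$. The other side is symmetric.

Suppose that $F$ never equals $c(d)$ during the phase. Then it stays on one side of $c(d)$. At least $\Lambda-n$ nudges move it toward $c(d)$, and only nudges from earlier phases, at most $n$ of them, move it away. This is impossible because $\Lambda-2n>(D+1)G$. So $F=c(d)$ at some moment, and the first argument applied from that moment proves the second claim. ∎

After a steering phase, $F$ receives at most $n$ nudges until the next phase whose ticks may nudge it. Unless it is changed in another way, it stays within $2n<G/2$ of $c(d)$ and keeps the digit $d$.

**Lemma 3.** *The digit of $f$ is constant during each compute phase. Suppose that throughout the preceding sense phase, the digit of $S$ is a state with instruction* test($Y,\pi$). *Then the digit of $f$ is the truth value of $\pi(Y)$ at some moment of that sense phase.*

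*Proof.* Call a max on $X$ *effective* if it changes $X$. This requires $h\le c(1)$, and it results in $h=f=c(1)$.

Every close phase steers $h$ toward $2$. From its end until the next sense phase, $h$ has digit $2$ and no max is effective. The same holds before the first sense phase. Therefore every clear phase steers $f$ toward $0$. After it, $f$ receives at most $n$ nudges before the next clear phase.

It follows that the digit of $f$ is constant during the compute phase. It is $1$ exactly if some max was effective in the sense, fire or close phase of the same cycle. If $\pi(Y)$ changes during the sense phase, either digit satisfies the claim. Two cases remain.

*Case 1: $\pi(Y)$ is true throughout.* Suppose that no max is effective in the sense phase. Then that phase steers $h$ toward $0$. So $h$ has digit $0$ in the fire phase until a max is applied, and this max is effective.

*Case 2: $\pi(Y)$ is false throughout.* At the end of the previous close phase, or initially, we have $h\ge c(2)-n$. From then until the next close phase, $h$ receives at most $n$ nudges from ticks that had already started. It receives at most $n$ more from ticks of the sense phase, since these can see $\pi(Y)$ true only after that phase has ended. By Lemma 2, $h$ loses at most another $n$ during the close phase. So $h\ge c(2)-4n>c(1)$ throughout, and no max is effective. ∎

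A set on a cyclic dial is *legal* if the signed digit is in $[-D,0]$ when its cycle starts, and the dial receives no ordinary update during that cycle.

**Lemma 4.** *As long as all sets on cyclic dials are legal, each cycle executes one instruction of the custodian in the following sense.*

1. *A test obtains the value of its predicate at some moment of the cycle.*
2. *After* set($F,d$), *the digit of $F$ is $d$.*
3. *Outside the cycles that set it, a plain or cyclic dial is within $2n$ of a center, and nudges do not change its digit.*

*Proof.* We use induction on the cycles. Suppose that $S$ has digit $\theta$ until the copy phase. Line 1 reads the clock and $S$ together, so all ticks of phases $0$ to $5$ use the state $\theta$, however long they are delayed.

If the instruction is set($F,d$), the output phase steers $F$ toward $d$. If it is a test, Lemma 3 gives a valid outcome $o$. The compute phase steers $S'$ toward $\delta(\theta,o)$, and the copy phase steers $S$ toward the same digit. The dial $S$ keeps this digit until the next copy phase.

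For the third claim, a dial is within $n$ of a center initially and after each output phase that sets it. It receives at most $n$ further nudges before it is set again. An ordinary update either preserves its distance from the nearest center or makes that distance zero. ∎

### 6.2 Chains

Lemmas 5–10 are proved together by induction on the length of the execution. Each proof may assume that all of them hold up to the preceding step. Lemma 9 includes the legality of every cleaning, so Lemma 4 is available as well.

The window shown by $\mathit{Dir}[j]$ changes only during a flip. During a flip it may alternate between the old and the new window, but it is always one of the two.

**Lemma 5.** *Suppose that a call* protect($j$) *by $p$ reaches Line 10. Then there is a moment $\tau$ of the call, before Line 10, at which $\mathit{Mail}[p]$ holds the window shown by $\mathit{Dir}[j]$. From $\tau$ until the end of the session, the digit of $\mathit{Mail}[p]$ does not change.*

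*Proof.* The call has seen three different windows. So the interval from its first to its third execution of Line 7 meets two flips of $\mathit{Dir}[j]$. A sweep flips this register at most once, so a complete service pass lies between these flips. This pass starts after Line 5 and ends before Line 10.

After this pass, $\mathit{Ack}[p]=H[p].\mathit{req}$. Hence the custodian sets neither $\mathit{Ack}[p]$ nor $\mathit{Mail}[p]$ again during the session.

When $p$ read $\mathit{Ack}[p]$ in Line 5, it saw the other digit. So the last set of $\mathit{Ack}[p]$ ends after that read, and thus after Line 4. The tests that follow this set find $H[p].\mathit{chain}=j$. The custodian therefore sets $\mathit{Mail}[p]$ to the window shown by $\mathit{Dir}[j]$. Let $\tau$ be the end of this set. ∎

**Lemma 6.** *The window returned by* protect($j$) *is shown by $\mathit{Dir}[j]$ at some moment $\tau$ of the call. Neither of its blocks is being cleaned at any moment from $\tau$ to the end of the session.*

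*Proof.* If the call returns in Line 8, let $\tau$ be its last execution of Line 7. Otherwise take $\tau$ from Lemma 5. From $\tau$ to the end of the session, the window stays in $H[p].\mathit{list}$ or in $\mathit{Mail}[p]$, respectively.

Consider a cleaning of one of its blocks, together with the search that chose that block. Throughout this period the block is in no shown window, so the period does not contain $\tau$. If the period starts after $\tau$, the search cannot choose the block while the session lasts. ∎

A *life* of a block lasts from the end of a cleaning, or from initialization, to the start of its next cleaning. In one life, the block serves as $B_e$ for at most one chain and one $e$. By Lemma 6, a session accesses the block only in the life in which it obtained it. In particular:

> (N) If two sessions hold the same name at the same moment, then the name denotes the same version of the same chain for both.

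**Lemma 7.** *Every search finds a block.*

*Proof.* The shown windows and the registers $\mathit{Mail}[p]$ keep their digits during a search. They exclude at most $4n$ blocks.

Consider a window that is in $H[p].\mathit{list}$ at some moment of the search. If $p$ read it during the search, it is a shown window. Otherwise it comes from the last call of protect that $p$ began before the search. This call accounts for at most two windows. So the lists exclude at most $4n$ further blocks, and $8n<16n$. ∎

**Lemma 8.** *The following statements hold for every chain.*

1. *A process proposes at most once for each version.*
2. *In each round of a register $P$, Line 19 is applied to it at most $2n$ times.*
3. *Versions are installed in order. Each version after the first has a* winner, *which is a proposal for it that executed Line 18 before the installation. The payload of the version is always that of its winner.*
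4. *When a proposal for version $k$ finishes, version $k$ has been installed.*

*Proof.* Suppose that a process has finished a proposal for $k$. By (4) and Lemma 10, its later sessions on this chain obtain versions at least $k$. This proves (1).

Let version $k$ have the name $(B,s)$. Round $s$ of $B.P$ begins with Line 18 of a proposal for $k$. By Lemma 10, version $k-1$ has been installed by then. At most $n$ sessions are in progress at that moment, and each executes Line 19 at most once.

A session on this chain that starts later can propose only for a version at least $k$. If it proposes for a higher position of $B$, then round $s$ is over before its Line 19. By (1), at most $n$ sessions propose for $k$. This proves (2). Since $2n<M$, Line 19 never changes the round, and rounds never decrease within a life.

Until $B.P$ is first sealed in round $s$, its payload is changed only by proposals for $k$. Let the winner be the last of them to change $B.P$ in Line 18. After the sealing, the digit exceeds $sM$. So Line 18 has no effect unless it starts a later round. Hence every execution of Line 21 for position $s$ carries the winner's payload, and occurs after version $k-1$ is installed. This proves (3).

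Finally, a proposal for $k$ sees a round $s'\ge s$ in Line 20. If $s'>s$, then version $k$ was installed before round $s'$ began. If $s'=s$, then the proposal's own Line 19 was applied in round $s$. So it sees $B.P$ sealed and executes Line 21. This proves (4). ∎

**Lemma 9.** *Whenever window $e$ of a chain is shown, $B_e$ is not empty and $B_{e+1}$ is not full. Every cleaning consists of legal sets.*

*Proof.* The block $B_0$ is initially not empty. For $e\ge1$, the custodian moves to window $e$ only after it has found $B_e$ not empty.

Let $\tau$ be the moment at which $B_{e+1}$ ceases to be empty. Window $e$ has already been shown by then. By the end of the first sweep that starts after $\tau$, the custodian has completed the flip away from window $e$. This takes at most $2Q$ cycles, and hence at most $16Q\Lambda$ increments of the clock.

Every version installed in this period has its own winner, whose session is in progress at the installation by Lemma 8. At most $n$ of these sessions started before $\tau$. Each of the others incremented the clock in Line 11 during the period. So while window $e$ is shown, the position of $B_{e+1}.V$ is at most $1+n+16Q\Lambda<L$.

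A block chosen for cleaning has either never been used or has left the shown window of its chain. In the first case, its digits are $0$. In the second case, the next block of that chain was not empty, so the chosen block is full. Its dials then have digits in $[LM,LM+2n]$ by Lemma 8. As signed digits, these lie in $[-M,-1]$, and $M\le D$. By Lemma 6, no ordinary update is applied during the cleaning. ∎

**Lemma 10.** *A call of* open *returns the name and the payload of a version $k$ that is current at some moment of the call. Its third result is the name of version $k+1$ or $\bot$. If it is $\bot$, then version $k$ was installed during the call.*

*Proof.* Suppose that protect returns window $e$, and let $\tau$ be as in Lemma 6. By Lemma 9, the version $k_0$ current at $\tau$ satisfies $eL<k_0<(e+2)L$.

Positions do not decrease within a life. So if Line 12 finds $B_{e+1}$ not empty, the call obtains a version $k\ge k_0$. Otherwise $k_0$ lies in $B_e$, and Line 15 obtains a version $k\ge k_0$. In both cases, $k$ is installed before the call ends. Since versions are installed in order, $k$ is current at some moment between $\tau$ and that end.

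The third result is $\bot$ only if $k=(e+2)L>k_0$. Otherwise it names version $k+1$ by Lines 14, 16 and 17. ∎

### 6.3 Compare-and-Swap

We use the following criterion several times.

**Lemma 11.** *Suppose that a register is represented by versions that are installed in order, each with a value. Suppose that each version after the first is credited to a distinct call* compare-and-swap($a,b$) *that is in progress at its installation. Here $a\ne b$, the previous version has value $a$, and the new version has value $b$. Then the execution is linearizable if every finished call is of one of these kinds:*

1. *It is credited with a version and returns true.*
2. *It is an uncredited read that returns $v$, or an uncredited* compare-and-swap($v,v$) *that returns true, and a version with value $v$ is current at some moment of the call.*
3. *It is an uncredited* compare-and-swap($a,b$) *that returns false. During the call, a version with value different from $a$ is current or some version is installed.*

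*Proof.* Linearize the credited calls at their installations, and omit the unfinished calls that are not credited. The value of the register is then always the value of the current version.

Linearize a call of the second kind at the given moment. Linearize a call of the third kind when the value differs from $a$. If a version is installed during the call, this holds immediately before or immediately after the installation, because consecutive versions have different values. ∎

Apply the criterion to a receipt, crediting each version to its winner. A call of change that obtains $y\neq a$ is of the third kind. So is a call that obtains $\beta=\bot$ or loses its proposal, because a version is installed during it by Lemmas 8 and 10. Hence load and change behave as an atomic read and an atomic compare-and-swap whose result is discarded. We treat them as such from now on.

**Lemma 12.** *A call that reaches Line 39 returns true exactly if its proposal is a winner.*

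*Proof.* Let the call be by $p$, and let $\beta$ name version $k+1$. By Lemma 8, this version is installed before Line 35, and the call is its winner exactly if its owner is $p$. So the claim holds if Line 36 determines the result.

Otherwise, version $k+2$ is installed before Line 35. Only $p$ changes $R[p]$ from *idle* to a name, and Line 38 restores *idle*. So $R[p]=\beta$ when Line 33 takes effect.

Suppose that the call is the winner. The winner of version $k+2$ obtained version $k+1$ and executed change($R[p],\beta,\mathit{idle}$) in Line 32. It did so after the installation of $k+1$, and hence after Line 33 of $p$. It also did so before the installation of $k+2$. So Line 37 finds *idle*.

Conversely, suppose that Line 37 finds *idle*. Then another process executed Line 32 with the name $\beta$ and the owner $p$, between Lines 33 and 37 of $p$. At that moment both sessions held the name $\beta$. By (N), the other process had obtained version $k+1$ of the same chain. So the owner of this version is $p$. ∎

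We can now state the main theorem.

**Theorem 13.** *There is a deterministic, wait-free and linearizable implementation of $m$ compare-and-swap registers of $\ell$ bits for $n$ processes from $O(m+n)$ registers of $\ell+O(\log n)$ bits that support read, add and max. Every call takes $O(1)$ time, and the length of the execution is unrestricted.*

*Proof.* Consider Algorithm 4, and credit each version of a value chain to its winner. The hypothesis of Lemma 11 on credited calls follows from Lemmas 8 and 10 and from Lines 29 and 30.

By Lemma 10, reads and calls that return in Line 30 are of the second kind. Calls that return in Line 29 or 31 are of the third kind. By Lemma 12, a call that reaches Line 39 is either of the first kind or returns false without being credited. In the latter case, the version that it obtained was current during the call, and the next one was installed before the call ended. So it is of the third kind.

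Every function performs $O(1)$ register operations, and there are $O(n)$ registers. All dials, the clock, the names and the registers $H[p]$ have $O(\log n)$ bits, and a register holds at most one $\ell$-bit value. For general $m$, use $\lceil m/n\rceil$ independent copies. ∎

The processes keep no local state between calls, so the copies do not hide any local space. For a single register, we can also remove the additional bits.

**Theorem 14.** *There is a constant $\kappa$ such that, for every $w\ge\kappa\log n$, a $w$-bit compare-and-swap register has a deterministic, wait-free and linearizable implementation from $O(n)$ registers of $w$ bits that support read, add and max. Every call takes $O(1)$ time, and the length of the execution is unrestricted.*

*Proof.* We store the values outside the chain, following [10]. Process $p$ has registers $U[p][0]$, $U[p][1]$ and $O[p]$ and a bit $i_p$, which only it modifies. A payload $(i,q)$ refers to $U[q][i]$. The initial payload refers to a fixed register that holds the initial value. All payloads now have $O(\log n)$ bits.

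Both functions call open and read $v$ from the register to which the payload refers. They then *validate* by checking that $\beta\ne\bot$ and that inspect($\beta$) returns *absent*.

- If validation succeeds, a read returns $v$, and a compare-and-swap continues at Line 29. Before Line 32, it writes $v$ to $O[p]$ and $b$ to $U[p][i_p]$. It proposes $(i_p,p)$, and it flips $i_p$ if it wins.
- If validation fails, a compare-and-swap returns false. A read calls open again and returns the content of $O[q']$, where $q'$ is the owner of the version that it now obtains.

The value of a version is the argument $b$ of its winner. The proof of Lemma 12 is unchanged. After winning a version with $U[q][i]$, process $q$ does not overwrite this register until it has won a later version. So a successful validation shows that $v$ is the value of a version that was current when $v$ was read.

A failed validation shows, by Lemma 10, that a version was installed during the call. So a compare-and-swap that fails validation is of the third kind in Lemma 11.

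Consider a read that fails validation, and let $k_0$ be current at its start. Its second open obtains a version $k'>k_0$. The owner $q'$ wrote the value of version $k'-1$ to $O[q']$ before proposing for $k'$. Its later writes to $O[q']$ are values of later installed versions. So the read returns the value of an installed version numbered at least $k_0$. That version was current at some moment of the call, and the read is of the second kind.

All other calls are handled as in Theorem 13. ∎

## 7 Lower Bounds

We first consider the instructions of [12] on registers of even size $w$. Besides read and write, there are two operations, and neither returns a value. The operation half-max($x$) replaces the first half of the register by $x$ if $x$ is larger. The operation max-write($x\mid y$) replaces the whole register by $(x\mid y)$ if $x$ is at least its first half. Let $Z=2^{w/2}$.

**Theorem 15.** *Consider a deterministic implementation of a compare-and-swap register with at least $n$ values from any number of these registers. Suppose that it is wait-free and linearizable in all executions with at most $T$ calls. If every read accesses at most $t\le n-2$ distinct registers, then*
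$$T\le 2(t+1)(2Z+1)^t .$$
*Hence some read takes $\Omega(\min\{n,(\log T)/w\})$ time. If the number of calls is unrestricted, some read accesses at least $n-1$ distinct registers.*

*Proof.* Suppose that $T$ is larger. We construct an execution in which one fixed process, the *reader*, takes no steps.

We maintain a set of *covers*. These are processes that are about to apply a write or a max-write to distinct registers. The *view* is the memory content that would result from applying their steps. The *path* $R_1,R_2,\dots$ lists, in order of first access, the distinct registers accessed by the reader if it performs a read alone from the view.

We keep two invariants. Every covered register is on the path. Every covering max-write has a first argument at least as large as the present first half of its register.

Let $u$ be the first half of a path register in the view. The *score* of this register is

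- $2u$ if it is not covered,
- $2u+1$ if it is covered by a max-write,
- $2Z$ if it is covered by a write.

Padding with zeros gives a score vector in $\{0,\dots,2Z\}^t$.

*Taking a step.* Consider the next step of a process $p$ that is neither the reader nor a cover. If the step would leave the view of every path register unchanged, we execute it. This preserves the path, the scores and the invariants.

Otherwise, the step would change the view of some $R_i$, and so $R_i$ is not covered by a write. Let $u$ be its first half in the view. We perform a *raise*, according to the type of the step.

1. For a write, $p$ becomes the cover of $R_i$. The score becomes $2Z$.
2. For max-write($x\mid y$), we have $x\ge u$. If $R_i$ is covered, then $x>u$, since otherwise the cover would erase the effect of the step. The process $p$ becomes the cover, and the score becomes $2x+1$.
3. For half-max($x$), we have $x>u$. We execute the step and leave $R_i$ uncovered. The score becomes $2x$.

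In each case the score of $R_i$ increases. The previous cover of $R_i$, if any, and the covers of all later path registers cease to be covers. The views of $R_1,\dots,R_{i-1}$ are unchanged, so the new path still starts with $R_1,\dots,R_i$. Thus the invariants hold, and the score vector increases lexicographically. There can be at most $(2Z+1)^t-1$ raises.

*Forcing a raise.* We proceed in stages, ending each stage at its first raise. In a stage, we first let every process that is not a cover finish its pending call. There are at most $t\le n-2$ covers, so some process $p$ other than the reader is then idle.

Let $v$ be the value that the reader would return from the view. Choose a value $b$ that differs from $v$ and from the first argument of every pending compare-and-swap. At most $t+1<n$ values are excluded. Now $p$ repeatedly reads a value $a$ and calls compare-and-swap($a,b$), until it succeeds.

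Suppose that no raise occurs. Each failed attempt requires a different call of a cover to be linearized between its read and its compare-and-swap. So $p$ succeeds within $t+1$ attempts. We then apply the steps of the covers and let the reader run. It returns $v$, because the view of the path has not changed. But no pending call can change the value $b$, so linearizability requires it to return $b\ne v$.

Hence every stage ends with a raise and starts at most $2(t+1)$ calls. The first $(2Z+1)^t$ stages, together with one call of the reader, involve at most $T$ calls. They produce more raises than are possible, which is a contradiction.

Taking logarithms of the bound gives $t\ge(\log T-1)/(w/2+3)$. The remaining claims follow. ∎

So for large $n$, the register size $\Omega(\log T)$ in [12] is necessary for constant time with those instructions. The next theorem shows that the whole trade-off is tight for $T\le2^{nw}$.

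**Theorem 16.** *If $w\ge2(\ell+\lceil\log n\rceil)$, then read, half-max and max-write give a wait-free and linearizable $\ell$-bit compare-and-swap register for $T$ calls, with time $O(1+(\log T)/w)$.*

*Proof.* Use registers $C_0,\dots,C_T$, one for each version. The register $C_0$ holds the initial value, and the others start at zero. As in [12], process $p$ proposes $b$ to $C_k$ by applying max-write($1\mid b,p$), then half-max($2$), and then a read. All proposers read the same proposal, which is the winner.

The number of the current version is stored in a $Z$-ary tree of depth $\lceil\log_Z(T+1)\rceil$. Each internal node holds a base-$Z$ digit in its first half, initially $0$. The function find descends from the root according to these digits and returns the number of the leaf. The function publish($k$) applies half-max with the corresponding digit of $k$ to every internal node on the path to leaf $k$.

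Let $\mu$ be the number that an instantaneous find would return. Digits never decrease. Comparing digits from the root shows that $\mu$ never decreases, that a find returns a number between the values of $\mu$ at its start and its end, and that $\mu\ge k$ after publish($k$).

Moreover, if $\mu>0$, then some publish($k$) with $k\ge\mu$ has started. Indeed, the last nonzero digit of $\mu$ was written by a call whose argument agrees with $\mu$ up to and including that digit.

Both operations call find, obtain a number $k$, and read $C_k$. A read returns the value found there. A compare-and-swap performs the checks of Lines 29 and 30. If it does not return there, it proposes to $C_{k+1}$, calls publish($k+1$), and returns whether it is the winner.

Since publish($k+1$) starts only when $\mu\ge k$, the number $\mu$ increases by one at a time. So a find returns a version that was current during the call. Version $k+1$ becomes current after its winner is fixed and before any of its proposers finishes. In particular, a process proposes at most once for each version. Lemma 11 now applies. ∎

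Finally, we bound the space for any instructions that return no values.

**Theorem 17.** *Suppose that read is the only register operation that returns a value. Every deterministic, wait-free and linearizable implementation of $m$ compare-and-swap registers of $\ell\ge\log n$ bits uses at least $\max\{m\ell,n-1\}$ bits of shared memory.*

*Proof.* One process can store any $m$ values, after which a process that has taken no steps can read them. This requires $m\ell$ bits.

For the other bound, consider one register with value $0$, and call the processes $p_1,\dots,p_{n-1},q$. In stage $i=1,\dots,n-1$, both $p_i$ and $q$ call compare-and-swap($i-1,i$). The process $q$ will finish its call in this stage, and $p_i$ will be suspended. The value only increases, so exactly one of these two calls succeeds, whenever $p_i$ is resumed.

At the start of the stage, either process would succeed if it ran alone. By wait-freedom, we can run the two processes to a configuration in which the winner is still open, but the next step of either process determines it. The two steps determine different winners.

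Neither step is a read. Otherwise, the other process could not tell whether that read had preceded its own step, and it would obtain the same result in both cases when running alone. So neither step returns a value.

We apply the two steps in an order chosen by a bit $x_i$, suspend $p_i$, and let $q$ finish. The local state of $p_i$ depends only on $x_1,\dots,x_{i-1}$. Given those bits, the result that it must eventually return is different for the two values of $x_i$.

Now take two bit sequences that first differ at $i$. After all stages, $p_i$ is in the same state in both executions, but it must return different results when it runs alone. So the shared memory contents differ, and there are at least $2^{n-1}$ of them. ∎

## 8 Consensus Numbers

For completeness, we verify by the standard argument [9] that add and max each have consensus number one. This holds even if the same registers also support write.

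Suppose that two processes solve wait-free consensus using read, write and one of these two instructions. Then there is a configuration in which the decision is open, but the next step of one process determines $0$ and the next step of the other determines $1$. There are three cases.

1. The steps access different registers. Then both orders give the same configuration.
2. They access the same register, and one step is a read or the other step is a write. Then the process taking the latter step cannot tell whether the former step preceded it. Running alone, it decides the same value in both cases.
3. They are two adds or two max operations on the same register. These commute and return nothing, so both orders give the same configuration.

Each case is a contradiction. So neither instruction solves consensus for two processes without the other.

## 9 Conclusion

Add and max replace compare-and-swap in constant worst-case time on registers of fixed size. They also replace read-write registers. To write $b$, a process reads the value $a$ and calls compare-and-swap($a,b$) once. If the call fails, the write is linearized immediately before a successful write that took effect during it. Thus any algorithm on $m$ read-write and compare-and-swap registers of $\ell$ bits runs, with a constant factor slowdown, on $O(m+n)$ registers of $\ell+O(\log n)$ bits that support only read, add and max. With half-max and max-write, no such simulation exists.

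Two gaps remain. For a single register of $\Theta(\log n)$ bits, our space bound exceeds that of Theorem 17 by a factor of $O(\log n)$. For many registers, we do not know whether the additional $O(\log n)$ bits can be removed while keeping $O(m+n)$ space. We have also not tried to reduce the constant in the $O(\log n)$ term, which is large.

It would be interesting to know which other pairs of existing instructions suffice. In particular, our method uses max in an essential way, and it does not settle the case of add together with xor.
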